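\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{note}[definition]{Note}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\S{\mathcal S}
\def\T{\mathcal T}
\def\X{\mathcal X}
\def\e{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newenvironment{pf}{\noindent{\it Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Finite-dimensional irreducible modules for the
higher rank Askey--Wilson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ denote a nonzero complex number that is not a root of unity, and let
$\Sigma$ denote a sphere with $n\geq 4$ punctures. We consider the Kauffman
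bracket skein algebra $\S$ of $\Sigma$, also known as the Askey--Wilson
algebra of rank $n-3$. Its finite-dimensional irreducible modules were
previously classified for $n=4$. We classify them for every $n$, and we find
the dimension of each one. The central elements at the punctures may take
arbitrary values, and no element of $\S$ is assumed to be diagonalizable.
The proof has features in common with the method by which Ito and Terwilliger constructed the
tridiagonal pairs of $q$-Racah type. We adjoin raising and lowering elements
to $\S$, and recover each module from a one-dimensional weight space by means
of a standard module.
\end{abstract}

\section{Skein algebras of punctured spheres}

Fix a nonzero $A\in\C$ that is not a root of unity, and put $q=A^2$. Fix an
integer $n\geq4$, and put $\Omega=\{1,\ldots,n\}$. For invertible $z$ we write
$\br z=z-z^{-1}$.

\begin{definition}\rm \cite{Prz}
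Let $x_1,\ldots,x_n$ denote distinct points of $S^2$, and let $\Sigma$ denote
their complement. The {\it skein algebra} $\S$ is the complex vector space
spanned by the isotopy classes of framed links in $\Sigma\times(0,1)$, modulo
the Kauffman relations:
\begin{enumerate}
\item[(i)] a crossing equals $A$ times its positive smoothing plus $A^{-1}$
times its negative smoothing;
\item[(ii)] a trivial loop equals $-q-q^{-1}$.
\end{enumerate}
The product is stacking, with the left factor on top.
\end{definition}

\noindent
The systems of disjoint noncontractible simple closed curves on $\Sigma$ form a
basis for $\S$ \cite{Prz}. The small loop $p_i$ around $x_i$ is central. The
skein algebra of a sphere with three punctures is the polynomial algebra on its
three small loops.

\medskip\noindent
The algebra $\S$ has two histories. In topology it quantizes the $SL_2$
character variety of $\Sigma$. Its irreducible modules have been studied
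intensively for $A$ a root of unity \cite{BW,FKL}. In algebra it arises from
the Askey--Wilson algebra \cite{Zhe}, which underlies the $q$-Racah polynomials
and the Leonard pairs. For $n=4$ the algebra $\S$ is a central extension of the
Askey--Wilson algebra; see the presentation in \cite{BP}. Higher rank
Askey--Wilson algebras were introduced in \cite{PW,DDV}, as the subalgebras of
tensor powers of $U_q(\mathfrak{sl}_2)$ generated by the intermediate Casimir
elements; see also \cite{CFPR}. Cooke and Lacabanne \cite{CL} identified the
one of rank $n-3$ with $\S$.

\medskip\noindent
In rank one, Huang \cite{Hua} classified the finite-dimensional irreducible
modules for $q$ not a root of unity. In higher rank, particular modules have
been constructed and related to multivariate orthogonal polynomials
\cite{DD,GW}. For the limit $q=1$, the rank two Racah algebra is treated in
\cite{CFR} under nondegeneracy assumptions, and Bezrukavnikov and Losev
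\cite{BL} count finite-dimensional irreducible modules for quantized quiver
varieties, which are additive analogues of $\S$. To our knowledge the
classification problem for $\S$ has been open for every $n\geq5$. We solve it
in Theorem \ref{thm:main}.

\medskip\noindent
Our plan resembles in outline that of Ito and Terwilliger \cite{IT}. They place a tridiagonal
pair in a larger algebra that has raising and lowering elements $R,L$. A module
is then encoded by its split sequence, which records the action of $L^iR^i$ on
a one-dimensional weight space. They realize each split sequence in a standard
module built from tensor products of two-dimensional modules. From the standard
module they extract both the irreducible module and a bound on its dimension.
These steps have loose analogues for $\S$, and we adopt some of their
terminology, but we use no theorem from \cite{IT}.

\medskip\noindent
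Several ideas are borrowed. Skein algebras with arcs ending at punctures
or marked points are due to Roger and Yang \cite{RY} and Muller \cite{Mul}.
The dichotomy in Lemma \ref{lem:dich} and the cone in Proposition
\ref{prop:top} follow Fernando's theory of weight modules \cite{Fer,DMP}.
Extending identities from a Zariski dense set of modules is a device used in
\cite{Mat,INT}. The root system $D_n$ appears in our proof; at $q=1$ this is
explained by the Howe duality in \cite{GVVZ}.

\section{Boundary values and their lifts}

This section introduces the data that will label the modules.

\begin{definition}\rm
On a finite-dimensional irreducible $\S$-module, each $p_i$ acts as a scalar
$\pi_i$. We call $\pi=(\pi_1,\ldots,\pi_n)$ the {\it boundary value} of the
module. A {\it lift} of $\pi\in\C^n$ is a point $b\in(\C^\times)^n$ such that
$\pi_i=-b_i-b_i^{-1}$ for all $i$. Two lifts differ by inverting some
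coordinates. We call $\pi$, and each of its lifts, {\it resonant} whenever some
lift $b$ satisfies $b_1\cdots b_n\in q^{n+2\Z}$.
\end{definition}

\begin{definition}\rm
A scalar $z$ is {\it integral} whenever $z=\pm q^m$ with $m\in\Z$. The integer
$m=m(z)$ is then unique, and $z$ is {\it dominant} whenever $m\geq1$. For
$b\in(\C^\times)^n$ put
\[
P(b)=\{i\in\Omega\mid b_i\mbox{ is dominant}\},\qquad r(b)=n-|P(b)|.
\]
\end{definition}

\begin{definition}\rm\label{def:adm}
We say that $b$ has {\it level} $\ell\in\Z$ whenever
$b_1\cdots b_n=q^{2\ell+n-2}$. In this case let $D(b)$ denote the coefficient of
$t^\ell$ in the power series
\begin{equation}\label{eq:G}
(1-t)^{2-n}\prod_{i\in P(b)}\bigl(1-t^{m(b_i)}\bigr).
\end{equation}
We call $b$ {\it admissible} whenever $b$ has a level $\ell\geq0$, and
$r(b)\geq1$, and $D(b)>0$.
\end{definition}

\noindent
For $k=(k_1,\ldots,k_n)\in\Z^n$ let $h(k)$ denote the multiplicity of the trivial
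module in the tensor product of the irreducible $\mathfrak{sl}_2$-modules with
highest weights $k_1,\ldots,k_n$. Put $h(k)=0$ if some $k_i<0$.

\begin{lemma}\label{lem:D}
Assume that $b$ has level $\ell\geq0$.
\begin{enumerate}
\item[\rm(i)] If $r(b)\geq3$ then $D(b)>0$.
\item[\rm(ii)] If $r(b)=2$ then $D(b)>0$ if and only if
$\ell\leq\sum_{i\in P(b)}(m(b_i)-1)$.
\item[\rm(iii)] If $r(b)=1$ then every $b_i$ is integral and $D(b)=h(k)$, where
$k_i=|m(b_i)|-1$.
\end{enumerate}
\end{lemma}
\begin{pf}
The series (\ref{eq:G}) equals
$(1-t)^{2-r(b)}\prod_{i\in P(b)}(1+t+\cdots+t^{m(b_i)-1})$. This gives (i) and
(ii). In (iii) let $l\notin P(b)$. Then $2\ell=\sum_{i\neq l}k_i-k_l$, and the
coefficients of the product are the weight multiplicities of the tensor product
over $i\neq l$. The result is the Clebsch--Gordan rule.
\end{pf}

\section{The classification}

We can now give the main theorem.

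\begin{theorem}\label{thm:main}
Let $\pi\in\C^n$. Up to isomorphism, the finite-dimensional irreducible
$\S$-modules with boundary value $\pi$ are as follows.
\begin{enumerate}
\item[\rm(i)] Assume that $\pi$ is not resonant. There is one module $W(P)$ for
each $P\subseteq\Omega$ such that $|P|=n-3$ and $P\subseteq P(b)$ for some lift
$b$ of $\pi$. These modules are mutually nonisomorphic, and
\[
\dim W(P)=\prod_{i\in P}m(b_i).
\]
\item[\rm(ii)] Assume that $\pi$ is resonant. There is a module $V(b)$ for each
admissible lift $b$ of $\pi$, and
\[
\dim V(b)=D(b).
\]
For distinct admissible lifts $b,b'$ we have $V(b)\cong V(b')$ if and only if
one of the following holds:
\begin{enumerate}
\item[\rm(a)] $r(b)=r(b')=1$;
\item[\rm(b)] $r(b)=2$, the two coordinates of $b$ outside $P(b)$ are not
integral, and $b'$ is obtained by inverting both of them.
\end{enumerate}
\end{enumerate}
\end{theorem}

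\noindent
The modules are constructed, and the theorem is proved, in Section
\ref{sec:proof}. Explicit matrices are given in Section \ref{sec:rem}.

\medskip\noindent
Here are some consequences. Each boundary value carries only finitely many
finite-dimensional irreducible modules, and a sufficiently general one carries
none. If an admissible $b$ has level $\ell$ and no dominant coordinate, then
$\dim V(b)=\binom{\ell+n-3}{n-3}$. If $m(b_i)=2$ for all $i\in P$, then
$\dim W(P)=2^{n-3}$. Finally suppose that $\pi_i=-q^{m_i}-q^{-m_i}$ with integers
$m_i\geq1$, that $\sum_i m_i\equiv n \pmod 2$, and that
$|\sum_i\pm m_i|\geq n-2$ for all choices of signs. Then there are exactly
$2^{n-1}-n$ modules, and at most one of them has $r(b)=1$. The modules with
$r(b)=1$ are the familiar spaces of invariants in tensor products of
finite-dimensional $U_q(\mathfrak{sl}_2)$-modules, up to a twist by signs.

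\section{An outline of the argument for Theorem \ref{thm:main}}

We enlarge $\S$ to a graded algebra $\T$, by allowing strands to end at the
punctures. Each end carries a sign, and it multiplies one coordinate of the
lift by $q^{\pm1}$. The algebra $\T$ is generated by a torus together with
certain arcs $E_\alpha$, indexed by the roots of type $D_n$. It acts irreducibly
on a standard module $H$, which is the sum of the spaces of invariants just
mentioned. Using $H$ we show that the degree zero part of $\T$ is $\S$ with the
lifts adjoined. Consequently each finite-dimensional irreducible $\S$-module is
a weight space of an irreducible $\T$-module $M$.

\medskip\noindent
Each $E_\alpha$ is injective or locally nilpotent on $M$. From this we obtain
a highest weight space. We show that it has dimension one, and that it belongs
to one of two explicit families. We call the members of these families seeds.
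The dimensions of the other weight spaces of $M$ are the ranks of bilinear forms
attached to the seed. These forms play the role of the split sequence.

\medskip\noindent
The seeds that occur in $H$ are Zariski dense in each family. This bounds the
ranks, and determines them for a general seed. A recurrence for the dimensions
of the weight spaces then determines them for every seed. The isomorphisms among
the resulting $\S$-modules are read off from the sets of weights.

\section{The algebra $\T$}

Place $x_1,\ldots,x_n$ in cyclic order on the equator of $S^2$. We call
$\{x_i\}\times(0,1)$ the $i$th {\it pole}. Near a pole we draw pictures in the
vertical plane that contains the pole and the northern direction. In these
pictures north is to the right, and the framing is the blackboard framing.

\medskip\noindent
A {\it signed tangle} is a framed tangle in $S^2\times(0,1)$ whose interior
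avoids the poles and whose ends are distinct points of the poles. Each end
arrives from the north within the picture plane, and carries a sign $\pm$. The
ends cut a pole into segments, and each segment may carry {\it marks}
$a^{\pm1}$. Signed tangles are taken up to isotopy through signed tangles. Thus
two ends on one pole cannot pass each other.

\medskip\noindent
Consider a small picture that contains part of a pole, with one strand entering
at the bottom and one leaving at the top, both to the right of the pole. We need
three ways to fill it in.
\begin{itemize}
\item In $I$ the two strands are joined by a vertical segment.
\item In $B$ they are joined by a strand that makes one positive full twist with
the pole. Here a braid crossing is positive when its positive smoothing is the
identity braid.
\item In $X^{st}$ the bottom strand ends on the pole with sign $s$, and the top
strand ends higher on the pole with sign $t$.
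\end{itemize}
A {\it cap} is a small arc in the picture plane that joins two consecutive ends.

\begin{definition}\rm
Let $\T$ denote the algebra spanned by the signed tangles, with the stacking
product, modulo the Kauffman relations and the following local relations.
\begin{enumerate}
\item[(T1)] Marks on one segment multiply as powers of $a$. A mark $a$ just above
an end of sign $s$ equals $q^s$ times a mark $a$ just below it.
\item[(T2)] A small horizontal loop around a pole equals $-a-a^{-1}$.
\item[(T3)] $X^{+-}=qB-a^{-1}I$ and $X^{-+}=qB-aI$.
\item[(T4)] A cap whose ends have the same sign is zero.
\end{enumerate}
Let $a_i$ denote the empty tangle with a mark $a$ on pole $i$. A {\it unit} is a
nonzero scalar times a Laurent monomial in $a_1,\ldots,a_n$.
\end{definition}

\noindent
Changing the framing of a component multiplies a tangle by a nonzero scalar.
From (T3),
\begin{equation}\label{eq:diff}
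X^{+-}-X^{-+}=\br a\,I.
\end{equation}
Closing up (T3) on the right, we find that a cap with opposite signs equals
\begin{equation}\label{eq:cap}
\br{a/q}\quad\mbox{if its lower sign is $-$},\qquad\quad
-\br{qa}\quad\mbox{if its lower sign is $+$}.
\end{equation}

\noindent
Let $\e_1,\ldots,\e_n$ denote the standard basis of $\Z^n$, with the usual inner
product. For $\beta\in\Z^n$ put $|\beta|=\sum_i\beta_i$, and let
$Q=\{\beta\mid |\beta|\mbox{ is even}\}$. For $Z\subseteq\Omega$ let $Q_Z$ consist
of the elements of $Q$ supported on $Z$. The {\it degree} of a signed tangle is
the vector $\beta\in Q$ such that $\beta_i$ is the sum of the signs on pole $i$.
This gives a grading $\T=\bigoplus_\beta\T_\beta$, and
$a_iY=q^{\beta_i}Ya_i$ for $Y\in\T_\beta$.

\begin{lemma}\label{lem:aut}
The algebra $\T$ has the following automorphisms.
\begin{enumerate}
\item[\rm(i)] For $i\in\Omega$, the {\rm flip} at $i$. It inverts $a_i$, reverses
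the signs on pole $i$, and fixes every link.
\item[\rm(ii)] For $\eta\in\{\pm1\}^n$ with $\eta_1\cdots\eta_n=1$, the {\rm sign
change} by $\eta$. It sends $a_i\mapsto\eta_ia_i$, and multiplies each unmarked
tangle by $\pm1$. For a simple closed curve enclosing $\{x_i\}_{i\in S}$ the
factor is $\prod_{i\in S}\eta_i$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) The relations are visibly preserved.
(ii) Join the points $x_i$ with $\eta_i=-1$ in pairs, by paths in the southern
hemisphere. Multiply a tangle by $-1$ for each intersection of its projection
with these paths, and by $\eta_i$ for each negative end on pole $i$. At pole $i$,
every term of (T2) and (T3) acquires the same factor.
\end{pf}

\begin{definition}\rm
A {\it root} is a vector $\alpha=s\e_i+t\e_j$ with $i\neq j$ and $s,t\in\{\pm1\}$.
The {\it chord} $E_\alpha$ is the horizontal arc from pole $i$ to pole $j$ over
the northern hemisphere, with signs $s,t$. Its framing is fixed arbitrarily,
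depending only on $\{i,j\}$. Two chords {\it cross} whenever their ends lie on
four distinct poles and interlace. Let $\T^{(m)}$ denote the span of the signed
tangles that lie over the northern hemisphere and have at most $2m$ ends.
\end{definition}

\begin{lemma}\label{lem:exch}
Exchange the heights of two consecutive ends on a pole, letting each end keep its
sign. If the signs are equal then the tangle is multiplied by $A^{\pm1}$. The
exponent depends only on whether the lower strand lies to the left or the right
of the upper one, as seen from above. If the signs are opposite then the same
holds modulo tangles in which these two ends have been removed.
\end{lemma}
\begin{pf}
In the picture plane, the exchange inserts one crossing next to the pole and
reverses the order of the two signs. One smoothing removes the crossing and the
other produces a cap. Now apply (T4) if the signs are equal, and
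(\ref{eq:diff}), (\ref{eq:cap}) if they are opposite.
\end{pf}

\begin{proposition}\label{prop:span}
We have $\T=\bigcup_m\T^{(m)}$. The space $\T^{(m)}$ is spanned by the products
$uE_{\alpha_1}\cdots E_{\alpha_k}$ in which $k\leq m$, $u$ is a unit, and no two
chords cross. Modulo $\T^{(k-1)}$, permuting the chords changes such a product by
a nonzero scalar. Hence we may require the chords to appear in any prescribed
order.
\end{proposition}
\begin{pf}
Push a signed tangle to the north. Wherever a strand is caught behind a pole,
isotope it near the pole into the position $B$. Eliminating each $B$ by (T3)
proves the first assertion.

Now take a tangle over the northern hemisphere with $2m$ ends, and work modulo
$\T^{(m-1)}$. By the Kauffman relations we may assume that its projection has no
crossings and no closed components. By Lemma \ref{lem:exch} we may reorder the
heights on each pole at will. If some arc has both ends on one pole, then an
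innermost such arc can be made into a cap, so the tangle lies in $\T^{(m-1)}$.
Otherwise the arcs are noncrossing chords, and we can stack them in any order.
Induction on $m$ completes the proof.
\end{pf}

\begin{corollary}\label{cor:fg}
Each $\T_\beta$ is finitely generated as a right $\T_0$-module.
\end{corollary}
\begin{pf}
By Dickson's lemma, only finitely many multisets of roots with sum $\beta$ are
minimal under inclusion. Any multiset with sum $\beta$ is the union of a minimal
one and one with sum $0$. By Proposition \ref{prop:span} and induction on $m$, the
products of chords attached to the minimal multisets generate $\T_\beta$.
\end{pf}

\section{The standard $\T$-module}

We use the following facts from Temperley--Lieb recoupling theory
\cite{KL,Lic}. They hold because $A$ is not a root of unity.
\begin{itemize}
\item The Jones--Wenzl projectors $f_k$ exist and kill all turnbacks. A loop
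around $f_k$ equals $-q^{k+1}-q^{-k-1}$.
\item We have $f_{k+1}=f_k\otimes1+\br{q^k}\br{q^{k+1}}^{-1}g_k$, where $g_k$ is
the cup-cap on the last two strands, multiplied on both sides by $f_k\otimes1$.
\item The positive full twist of one strand with $f_k$ equals
\[
q^kf_{k+1}+q^{-k-2}(f_k\otimes1-f_{k+1}).
\]
\item Let $H_k$ denote the skein space of a ball with projectors
$f_{k_1},\ldots,f_{k_n}$ on its boundary. Then $\dim H_k=h(k)$. Gluing two balls
gives a nondegenerate pairing.
\item The admissible colorings of a trivalent spine form a basis for the skein
module of a handlebody. Colored loops and admissibly colored theta graphs have
nonzero evaluations.
\end{itemize}

\begin{definition}\rm
Let $H=\bigoplus_kH_k$, where the ball is bounded by $S^2\times\{0\}$ and
$f_{k_i}$ is placed at $x_i$. A signed tangle acts on $H_k$ by gluing it on as a
collar. Each segment of a pole is replaced by a cable that carries a projector,
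of size $k_i$ at the bottom of pole $i$. At a positive end the strand joins the
cable above. At a negative end the strand continues the last strand of the cable
below, and we multiply by $\br{q^j}$, where $j$ is the size of that cable. A mark
$a$ on a cable of size $j$ acts as $q^{j+1}$. We call $H$ the {\it standard
module}.
\end{definition}

\begin{lemma}\label{lem:H}
The above rules make $H$ an irreducible $\T$-module.
\end{lemma}
\begin{pf}
Relations (T1), (T2), (T4) are clear. On a cable of size $j$ we have
$X^{+-}=\br{q^{j+1}}f_{j+1}$ and $X^{-+}=\br{q^j}g_j$. The second and third facts
above now give (T3).

A submodule is a sum of subspaces of the $H_k$, because the $a_i$ separate these
spaces. Every tangle in the ball can be pushed into the collar. Hence $H$ is
generated from $H_0=\C$ by tangles with positive ends. Likewise, pairing with a
tangle in the outer ball is a nonzero multiple of the action of a tangle with
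negative ends. By nondegeneracy, every nonzero submodule contains $H_0$.
\end{pf}

\begin{lemma}\label{lem:faith}
The algebra $\S$ acts faithfully on $H$.
\end{lemma}
\begin{pf}
View $\S$ as the skein module of the handlebody $\Sigma\times[0,1]\subseteq S^3$.
Let $K$ consist of the elements of $\S$ whose Kauffman bracket with every link in
the complementary handlebody is zero. That handlebody consists of two balls joined
by tubes along the poles. After inserting projectors in the tubes, the bracket
of $s\in\S$ with a link becomes a sum of matrix coefficients of $s$ on $H$. So $K$
contains the annihilator of $H$, and it suffices to show $K=0$.

A curve on the common boundary can be pushed into either handlebody. Therefore
$K$ is a left ideal, and it is stable under the meridians of the edges of a
trivalent spine of $\Sigma$. These meridians act diagonally on the basis of
colorings, and separate its elements. If $K\neq0$ then $K$ contains a coloring
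$\Gamma$, and hence $\Gamma^2$. The coefficient of the empty coloring in
$\Gamma^2$ is a product of theta evaluations divided by a product of loop
evaluations, so it is nonzero. Thus $K$ contains the empty link, which is absurd.
\end{pf}

\begin{proposition}\label{prop:T0}
The algebra $\T_0$ is obtained from $\S$ by adjoining central elements
$a_i^{\pm1}$ subject only to the relations $p_i=-a_i-a_i^{-1}$.
\end{proposition}
\begin{pf}
Let $\widetilde\S$ denote the algebra described. In a tangle of degree zero, any
pole with ends has two consecutive ends of opposite sign, and (T3) removes them.
So the natural map $\widetilde\S\to\T_0$ is onto. Its kernel is stable under the
flips. The joint eigenspaces of the flips on $\widetilde\S$ are the spaces
$\S\prod_{i\in J}\br{a_i}$ for $J\subseteq\Omega$. Each $\br{a_i}$ is invertible on
$H$, so by Lemma \ref{lem:faith} the kernel meets each eigenspace trivially.
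\end{pf}

\noindent
By a {\it simple arc} we mean a horizontal signed arc $E$ that joins two distinct
poles and has an embedded projection. Chords are examples. Let $\overline E$ denote
the same arc with both signs reversed. Let $C_E\in\S$ denote the boundary of a
thin disc around the projection of $E$. Then $C_E$ commutes with $E$ and
$\overline E$.

\begin{lemma}\label{lem:arc}
Let $E$ denote a simple arc of degree $s\e_i+t\e_j$. Then for some unit $u$,
\[
\overline E\,E=u\,(C_E+y+y^{-1}),\qquad\qquad y=q\,a_i^sa_j^t.
\]
\end{lemma}
\begin{pf}
Using flips we may assume $s=t=-1$. Apply (T3) at both poles. Up to framing, the
four resulting links are a trivial loop, $p_i$, $p_j$, and a figure eight around
$x_i,x_j$ with one crossing. The two smoothings of this crossing are $C_E$ and
$p_ip_j$. Hence $\overline EE=u(C_E+f)$ for a Laurent polynomial $f$ in $a_i,a_j$.
Take arbitrary $k_i,k_j\geq0$, put $k_l=k_i+k_j$ for a third index $l$, and set the
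other coordinates of $k$ to zero. Then $\dim H_k=1$ and $EH_k=0$. Also $C_E$ acts
on $H_k$ as $-q^{k_l+1}-q^{-k_l-1}=-y-y^{-1}$. This determines $f$.
\end{pf}

\section{Weight modules for $\T$}

\begin{definition}\rm
For a $\T$-module $M$ and $b\in(\C^\times)^n$, let $M_b$ denote the subspace on
which each $a_i$ acts as $b_i$. We call $b$ a {\it weight} of $M$ whenever
$M_b\neq0$. We call $M$ a {\it weight module} whenever it is the sum of the $M_b$
and these have finite dimension. Write $bq^\beta=(b_iq^{\beta_i})_{i\in\Omega}$, so
that $\T_\beta M_b\subseteq M_{bq^\beta}$.
\end{definition}

\begin{lemma}\label{lem:corr}
Each nonzero weight space of an irreducible weight module is an irreducible
$\S$-module. Conversely, let $N$ denote a finite-dimensional irreducible
$\S$-module and let $b$ denote a lift of its boundary value. Then up to
isomorphism there is a unique irreducible weight module $M=M(N,b)$ such that
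$M_b\cong N$. Twisting $M(N,b)$ by the flip at $i$ has the effect of inverting
$b_i$.
\end{lemma}
\begin{pf}
The points $bq^\beta$ are mutually distinct. So if $M$ is irreducible and
$0\neq v\in M_b$, then $M_b=\T_0v=\S v$. Conversely, by Proposition \ref{prop:T0}
we can make $N$ a $\T_0$-module with $a_i$ acting as $b_i$. By Corollary
\ref{cor:fg}, $\T\otimes_{\T_0}N$ is a weight module. It is generated by its
$b$-weight space $N$. A proper submodule has zero $b$-weight space, so the sum of
all proper submodules is proper. The quotient by this sum is the required $M$,
and every candidate for $M$ is this quotient. The last assertion holds since flips
fix $\S$.
\end{pf}

\noindent
In the rest of this section $M$ denotes an irreducible weight module.

\begin{lemma}\label{lem:string}
Let $E$ denote a simple arc of degree $\alpha$, and let $b\in(\C^\times)^n$. Then
$E$ is injective on $M_{bq^{m\alpha}}$ for all sufficiently large $m$.
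\end{lemma}
\begin{pf}
Write $M^m=M_{bq^{m\alpha}}$. By Lemma \ref{lem:arc} there is $y\neq0$ with the
following property. Put $\theta_m=-yq^{2m}-y^{-1}q^{-2m}$. Then $\overline EE$ on
$M^m$, and $E\overline E$ on $M^{m+1}$, are nonzero multiples of $C_E-\theta_m$.
For large $m$ we have $\theta_m\neq\theta_j$ whenever $0\leq j<m$. Take such an
$m$, and suppose $Ev=0$ with $0\neq v\in M^m$. Then $C_Ev=\theta_mv$, so
$E^m\overline E^mv$ is a nonzero multiple of $v$. Hence $\overline E^mv$ is an
eigenvector for $C_E$ in $M^0$ with eigenvalue $\theta_m$. Since $M^0$ has finite
dimension, this occurs for only finitely many $m$.
\end{pf}

\begin{lemma}\label{lem:dich}
Each chord is either injective or locally nilpotent on $M$.
\end{lemma}
\begin{pf}
For roots $\alpha,\beta$ expand $E_\alpha^mE_\beta$ by Proposition \ref{prop:span},
with $E_\alpha$ placed last in the order. Consider a term that contains $j$ copies
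of $E_\alpha$. It has at most $m+1$ chords, and its degree has inner product at
least $2m-2$ with $\alpha$. Every root other than $\alpha$ has inner product at most
$1$ with $\alpha$. So $2j+(m+1-j)\geq2m-2$, that is, $j\geq m-3$. Thus
$E_\alpha^mE_\beta\in\T E_\alpha^{m-3}$ for $m\geq3$. It follows that the vectors
killed by a power of $E_\alpha$ form a submodule.
\end{pf}

\begin{lemma}\label{lem:four}
There is no set of four poles such that all chords between them are injective on
$M$.
\end{lemma}
\begin{pf}
Suppose there is, and label the poles $1,2,3,4$ in cyclic order. Both $E_\alpha$
and $E_{-\alpha}$ are injective and the weight spaces have finite dimension, so
these chords are bijective. Write $E_{ij}=E_{\e_i+\e_j}$, and consider the
invertible operator
\[
Y=E_{14}E_{23}E_{12}^{-1}E_{34}^{-1},
\]
which preserves each weight space. Let $E'$ denote a simple arc of degree
$\e_1+\e_3$ that turns south immediately at both ends and does not cross the four
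chords in $Y$. We apply Lemma \ref{lem:exch} at poles $1$ and $3$. At each of them
$E_{13}$ lies between the two chords of $Y$, while $E'$ has both of these chords on
the same side. The contributions of the two poles to the commutation of $E_{13}$
with $Y$ agree, by the symmetry $1\leftrightarrow3$, $2\leftrightarrow4$. Hence
\[
E_{13}Y=A^{\pm4}YE_{13},\qquad\qquad E'Y=YE'.
\]
By Lemma \ref{lem:string} there is a weight $b$ such that $E'$ is injective on $M_b$.
Then $E'$ and $E_{13}$ are bijections from $M_b$ onto the same space. So on $M_b$ the
operator $Y$ is similar to $A^{\pm4}Y$. Taking determinants shows that $A$ is a root
of unity, a contradiction.
\end{pf}

\noindent
The next lemma gives the recurrence for the dimensions $d(b)=\dim M_b$.

\begin{lemma}\label{lem:wave}
Let $\nu\in(\C^\times)^n$ and $i\neq j$. Assume $\nu_i^2\neq1$ and $\nu_j^2\neq1$.
Then
\[
d(\nu q^{\e_i})+d(\nu q^{-\e_i})=d(\nu q^{\e_j})+d(\nu q^{-\e_j}).
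\]
\end{lemma}
\begin{pf}
The chords $E_{t\e_j-s\e_i}$ are the entries of a linear map
\[
\bigoplus_{s=\pm1}M_{\nu q^{s\e_i}}\longrightarrow
\bigoplus_{t=\pm1}M_{\nu q^{t\e_j}}.
\]
Follow it by the map in the opposite direction with entries $tE_{s'\e_i-t\e_j}$.
Apply (\ref{eq:diff}) at pole $j$. Up to framing, the $(s',s)$ entry of the
composite is $\br{\nu_j}$ times a cap on pole $i$ with lower sign $-s$ and upper
sign $s'$. By (T4) and (\ref{eq:cap}), this cap is $0$ for $s'\neq s$ and
$\pm\br{\nu_i}$ for $s'=s$. So the first map is injective. Now interchange $i$ and
$j$.
\end{pf}

\section{The seeds and their split forms}

We introduce two families of one-dimensional $\S$-modules. For $S\subseteq\Omega$
and $c\in(\C^\times)^n$ put $c_S=q^{1-|S|}\prod_{i\in S}c_i$.

\begin{definition}\rm
Let $\X$ denote the set of points of level $0$. For $P\subseteq\Omega$ with
$|P|=n-3$, let $\X_P$ denote the set of $c\in(\C^\times)^n$ such that $c_i=q$ for all
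$i\in P$. These are irreducible varieties. Their {\it standard points} are the
following.
\begin{enumerate}
\item[(i)] For $\X$: take $l\in\Omega$ and nonnegative integers with
$k_l=\sum_{i\neq l}k_i$. Put $c_l=q^{-k_l-1}$, and $c_i=q^{k_i+1}$ for $i\neq l$.
\item[(ii)] For $\X_P$: take $k$ with $H_k\neq0$ and $k_i=0$ for $i\in P$. Put
$c_i=q^{k_i+1}$ for all $i$.
\end{enumerate}
\end{definition}

\noindent
In both cases $\dim H_k=1$. The standard points are Zariski dense, even if in (i) we
fix $l$ and bound the $k_i$ from below, and in (ii) we require the three triangle
inequalities to hold with a prescribed margin.

\begin{lemma}\label{lem:seeds}
For $c\in\X$ there is a character $\chi_c$ of $\S$ that sends each simple closed
curve enclosing $\{x_i\}_{i\in S}$ to $-c_S-c_S^{-1}$. For $c\in\X_P$ there is a
character $\psi_c$ of $\S$ obtained by filling in the punctures in $P$ and sending
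$p_j\mapsto-c_j-c_j^{-1}$ for $j\notin P$. At a standard point these are the
characters of $H_k$.
\end{lemma}
\begin{pf}
The assertions about $\psi_c$ are clear. For $c\in\X$ we have
$c_Sc_{\Omega\setminus S}=1$, so the value on a curve does not depend on the choice
of side. Define the linear form $\chi_c$ on a system of disjoint curves as the
product of the values. At a standard point, a curve enclosing a set $S$ with
$l\notin S$ acts on $H_k$ as a loop around the projector of size $\sum_{i\in S}k_i$.
So there $\chi_c$ is the character of $H_k$. By density $\chi_c$ is multiplicative
for all $c$.
\end{pf}

\begin{definition}\rm
We call $\chi_c$ and $\psi_c$ the {\it seeds}. Let $\omega$ denote a seed with
parameter $c$, and extend it to $\T_0$ by $a_i\mapsto c_i$. Write $M[\omega]$ for the
module $M(\omega,c)$ from Lemma \ref{lem:corr}. For $\beta\in Q$, the {\it split form}
of degree $\beta$ is
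\[
\T_{-\beta}\times\T_\beta\to\C,\qquad\qquad (X,Y)\mapsto\omega(XY).
\]
\end{definition}

\noindent
Since $M[\omega]$ is irreducible, the rank of this form is
$\dim M[\omega]_{cq^\beta}$. Its values are regular functions of $c$. At a standard
point, Lemma \ref{lem:H} shows that $M[\psi_c]$ is $H$, and that $M[\chi_c]$ is $H$
twisted by the flip at $l$. A sign change by $\eta$ takes $\chi_c$ to $\chi_{\eta c}$.

\begin{proposition}\label{prop:rank}
Let $\beta\in Q$.
\begin{enumerate}
\item[\rm(i)] Write $|\beta|=2\ell$. For $c\in\X$, the dimension of
$M[\chi_c]_{cq^\beta}$ is $0$ if $\ell<0$. Otherwise it is at most
$\binom{\ell+n-3}{n-3}$, with equality on a dense open subset of $\X$.
\item[\rm(ii)] For $c\in\X_P$, the dimension of $M[\psi_c]_{cq^\beta}$ is $0$ if
$\beta_i<0$ for some $i\in P$. Otherwise it is at most $\prod_{i\in P}(\beta_i+1)$,
with equality on a dense open subset of $\X_P$.
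\item[\rm(iii)] If $c\in\X$ and $c_i$ is dominant, then $b_i$ is dominant for every
weight $b$ of $M[\chi_c]$.
\item[\rm(iv)] If $c,c'\in\X$ and $c'$ is a weight of $M[\chi_c]$, then
$M[\chi_c]_{c'}\cong\chi_{c'}$. The same holds for $\X_P$ and $\psi$.
\end{enumerate}
\end{proposition}
\begin{pf}
(i), (ii) The rank of the split form is lower semicontinuous in $c$. So it suffices
to find the stated value on a dense set of standard points. There the rank is a
value of $h$. In (i) take all $k_i$ large. The rank is the multiplicity of the
highest weight $\sum_{i\neq l}k'_i-2\ell$ in a tensor product of $n-1$ modules with
large highest weights $k'_i$. In (ii) take the triangle inequalities to hold with a
large margin. Then each weight vector in the tensor product over $P$ contributes one
invariant. In both cases the Clebsch--Gordan rule gives the stated value.

(iii) After a sign change we may assume $c_i=q^m$ with $m\geq1$. The standard points
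with $k_i=m-1$ and a fixed $l\neq i$ are dense in $\{c\in\X\mid c_i=q^m\}$. At these
points the split form of degree $\beta$ vanishes whenever $m+\beta_i\leq0$.

(iv) Write $c'=cq^\beta$. The weight space has dimension $1$ by (i) or (ii). For
$X\in\T_{-\beta}$, $Y\in\T_\beta$ and $s\in\S$ consider the identity
\[
\chi_c(XsY)=\chi_{cq^\beta}(s)\,\chi_c(XY).
\]
It holds when $c$ and $cq^\beta$ are standard points with the same $l$, and hence for
all $c$. Choose $X,Y$ with $\chi_c(XY)\neq0$. The proof for $\psi$ is the same.
\end{pf}

\section{The highest weight space of an irreducible weight module}

Throughout this section $M$ denotes an irreducible weight module. We show that after
a twist, some weight space of $M$ is a seed.

\begin{lemma}\label{lem:first}
Let $c$ denote a weight of $M$ such that $M_{cq^\beta}=0$ whenever $|\beta|<0$. Then
$M_c\cong\chi_{c'}$ as $\S$-modules, where $c'\in\X$ is either $c$ or the point
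obtained by inverting $c_n$.
\end{lemma}
\begin{pf}
Let $\Delta$ denote a disc that contains the punctures in a proper subset
$S\subset\Omega$, and let $\gamma$ denote its boundary. Put
\[
J=\sum_{i,j\in S}\T_{\e_i+\e_j}\T_{-\e_i-\e_j},\qquad\qquad
F=\C[a_i^{\pm1}\mid i\in S].
\]
We claim that $\gamma\in F+J$.

Call an arc over $\Delta$ {\it ascending} whenever it rises monotonically from a
negative end on some pole $i$ to a positive end on the same pole. Up to framing, such
an arc is determined by the homotopy class of its projection. Any two classes are
related by replacing $I$ by $B$, or conversely, finitely many times. At a pole $j$ we
have $qB-aI=X^{-+}$. The right-hand side cuts the arc into a lower arc of degree
$-\e_i-\e_j$ and an upper arc, so it contributes an element of $J$. Thus modulo $J$, an
ascending arc is a cap times a unit in $F$. By (\ref{eq:cap}) it lies in $F+J$.

We prove the claim by induction on $|S|$, the empty case being trivial. Let $i\in S$,
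and let $\gamma'$ bound a smaller disc containing the punctures in $S\setminus\{i\}$.
Position $\gamma$ so that it consists of a copy of $B$ at pole $i$, together with an
arc that descends from the top of $B$ to its bottom while running once along
$\gamma'$. Replacing $B$ by $I$ gives $\gamma'$ up to framing. Replacing it by $X^{-+}$
gives an ascending arc. The claim now follows from (T3).

So $\gamma-f\in J$ for some $f\in F$. Take arbitrary $k_i\geq0$ for $i\in S$, put
$k_l=\sum_{i\in S}k_i$ for one $l\notin S$, and set the other coordinates of $k$ to
zero. Then $JH_k=0$, and evaluating on $H_k$ gives $f=-a_S-a_S^{-1}$. Since $JM_c=0$,
the curve $\gamma$ acts on $M_c$ as $-c_S-c_S^{-1}$. The curves generate $\S$, so
$\dim M_c=1$.

Put $z=q^{2-n}c_1\cdots c_n$. If $z=1$ then $c\in\X$ and we are done. Assume $z\neq1$.
For $S$ nonempty and proper we may use either side of $\gamma$, and
$c_Sc_{\Omega\setminus S}=z$. This forces $c_S^2=z$. Taking $|S|=1,2$ we get $z=q^2$ and
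$c_i=\pm q$ for all $i$. Inverting $c_n$ now gives $c'\in\X$. Every curve bounds a disc
that avoids $x_n$, so $M_c\cong\chi_{c'}$.
\end{pf}

\begin{lemma}\label{lem:second}
Let $c$ denote a weight of $M$, and let $i\neq j$. Assume that $c_j^2\neq1$, and that
$M_{cq^\beta}=0$ for both $\beta=-\e_i\pm\e_j$. Then $c_i=\pm q$. If $c_i=q$, then the
action of a link on $M_c$ is unchanged when a strand passes through pole $i$.
\end{lemma}
\begin{pf}
Let $Y$ denote a tangle with exactly two ends, both on pole $i$, the lower one negative
and the upper one positive. Slide the lower end down. Pull the strand next to it over
to pole $j$, underneath the rest of $Y$, and apply (\ref{eq:diff}) there. This shows
\[
\br{a_j}Y\in\T\,\T_{-\e_i+\e_j}+\T\,\T_{-\e_i-\e_j}.
\]
Hence $YM_c=0$. By (T3), the relation $qB=c_iI$ at pole $i$ holds on $M_c$, inside any
link. Closing it up gives $q(c_i+c_i^{-1})=c_i(q+q^{-1})$, so $c_i^2=q^2$. If $c_i=q$
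then the relation reads $B=I$.
\end{pf}

\begin{proposition}\label{prop:top}
After twisting $M$ by suitable flips, one of the following holds.
\begin{enumerate}
\item[\rm(i)] $M\cong M[\chi_c]$ for some $c\in\X$.
\item[\rm(ii)] After a further sign change, $M\cong M[\psi_c]$ for some $P$ and
$c\in\X_P$. Moreover all chords between the three poles outside $P$ are injective on $M$.
\end{enumerate}
\end{proposition}
\begin{pf}
Let $\Gamma\subseteq\mathbb R^n$ denote the convex cone generated by the roots whose
chords are injective. If a root $\alpha$ lies in $\Gamma$, then $E_\alpha$ is injective.
Indeed, some positive multiple of $\alpha$ is a sum of generators of $\Gamma$. So for a
weight $b$, the point $bq^{m\alpha}$ is a weight for arbitrarily large $m$. By Lemma
\ref{lem:string} the chord $E_\alpha$ is not locally nilpotent, and Lemma
\ref{lem:dich} applies.

Choose $\xi$ in the dual cone of $\Gamma$ such that the only roots orthogonal to $\xi$
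are those in $\Gamma\cap(-\Gamma)$. This is possible because the dual cone spans the
orthogonal complement of $\Gamma\cap(-\Gamma)$. Then $E_\alpha$ is injective if
$(\xi,\alpha)=0$, and locally nilpotent if $(\xi,\alpha)<0$. Apply Proposition
\ref{prop:span} with the latter chords placed last. Their ordered products, applied to a
nonzero weight vector, span a finite-dimensional space. The remaining chords have
$(\xi,\alpha)\geq0$. Hence there is a weight $c$ such that
\begin{equation}\label{eq:top}
M_{cq^\beta}=0\qquad\mbox{whenever}\quad(\xi,\beta)<0.
\end{equation}
Using flips we may assume $\xi_i\geq0$ for all $i$. Put $Z=\{i\mid\xi_i=0\}$. The chords
between poles in $Z$ are injective, so $|Z|\leq3$ by Lemma \ref{lem:four}.

First assume $|Z|\leq1$. Then every chord with two negative ends kills $M_c$. Apply
Proposition \ref{prop:span} with these chords placed last. Since $M=\T M_c$, we find
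$M_{cq^\beta}=0$ for $|\beta|<0$. Now (i) follows from Lemmas \ref{lem:first} and
\ref{lem:corr}.

Next assume $|Z|\in\{2,3\}$, and fix $j\in Z$. Every point of $cq^{Q_Z}$ is a weight that
satisfies (\ref{eq:top}). Consider any such point $c'$ with $(c'_j)^2\neq1$. Lemma
\ref{lem:second} applies to it for each $i\notin Z$, and gives $c_i=\pm q$. After a sign
change we have $c_i=q$ for all $i\notin Z$. Then $\S$ acts on $M_{c'}$ through the skein
algebra of the sphere punctured only at $Z$. If $Z=\{j,l\}$ then $p_j=p_l$ on $M_{c'}$.
This cannot hold for all $c'$, since we may multiply $c'_l$ by any power of $q^2$. So
$|Z|=3$, and $M_{c'}\cong\psi_{c'}$ with $P=\Omega\setminus Z$. This is (ii).
\end{pf}

\section{The weight spaces generated by a seed}

We now find all the weight spaces of the modules in Proposition \ref{prop:top}.

\begin{proposition}\label{prop:W}
Let $c\in\X_P$, and put $Z=\Omega\setminus P$ and $M=M[\psi_c]$. The chords between poles
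in $Z$ are all injective on $M$ if and only if $c$ is not resonant. In this case
$M_{c'}\cong\psi_{c'}$ for all $c'\in cq^{Q_Z}$. Moreover for $\beta\in Q$,
\[
\dim M_{cq^\beta}=\prod_{i\in P}\max(\beta_i+1,0).
\]
\end{proposition}
\begin{pf}
Write $Z=\{i,j,l\}$, and let $E$ denote the chord of degree $s\e_i+t\e_j$. Once the
punctures in $P$ are filled in, $C_E$ becomes $p_l$. By Lemma \ref{lem:arc},
$\psi_{c'}(\overline EE)=0$ if and only if
\[
(c'_i)^s(c'_j)^t(c'_l)^{\pm1}=q^{-1}
\]
for one choice of the last sign. This happens for some $E$ and some $c'\in cq^{Q_Z}$ if
and only if $c$ is resonant.

Suppose the chords are injective. Then each $c'\in cq^{Q_Z}$ is a weight, and
$M_{c'}\cong\psi_{c'}$ by Proposition \ref{prop:rank}(iv). So
$\psi_{c'}(\overline EE)\neq0$, and $c$ is not resonant. Conversely suppose that $c$ is
not resonant. Moving one root at a time and using Proposition \ref{prop:rank}(iv), we
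find that each $c'$ is a weight and that no $E$ vanishes on $M_{c'}$. By Lemma
\ref{lem:dich} the chords are injective.

In this case the chords are bijective, so $\dim M_{c'q^\beta}$ does not depend on
$c'\in cq^{Q_Z}$. Also $M\cong M[\psi_{c'}]$, and these $c'$ are dense in $\X_P$. The
dimension formula follows from Proposition \ref{prop:rank}(ii).
\end{pf}

\begin{proposition}\label{prop:V}
Let $c\in\X$, and put $P=P(c)$ and $M=M[\chi_c]$. Assume $r(c)\geq2$. Let $O_\ell$ denote
the set of $b\in cq^Q$ that have level $\ell$ and satisfy $P(b)=P$.
\begin{enumerate}
\item[\rm(i)] $M_b\cong\chi_b$ for all $b\in O_0$.
\item[\rm(ii)] $\dim M_b=D(b)$ for all $b\in O_\ell$ and all $\ell$.
\item[\rm(iii)] If $c_i$ is integral and $i\notin P$, then some weight $b$ of $M$ has
$b_i=\pm1$, and $M$ is isomorphic to its twist by the flip at $i$.
\item[\rm(iv)] Every nonzero weight space of $M$ is isomorphic as an $\S$-module to $M_b$
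for some admissible $b\in\bigcup_\ell O_\ell$.
\end{enumerate}
\end{proposition}
\begin{pf}
Call $b,b'\in O_\ell$ {\it adjacent} whenever $b'=bq^{\e_i-\e_j}$ for some $i\neq j$. Any
two points of $O_\ell$ are joined by a chain of adjacent points, since we can move each
coordinate monotonically. For adjacent $b,b'$ as above, the equality $P(b)=P(b')$ gives
\begin{equation}\label{eq:adj}
b_i^2\neq1,\qquad\qquad b_j^2\neq q^2.
\end{equation}

(i) Let $E=E_{\e_i-\e_j}$. By Lemma \ref{lem:arc}, $\chi_b(\overline EE)=0$ if and only if
$qb_i/b_j=(b_ib_j/q)^{\pm1}$. This is excluded by (\ref{eq:adj}). So (i) follows from
Proposition \ref{prop:rank}(iv), by moving along a chain from $c$.

(ii) Put $d(b)=\dim M_b$. For $\ell<0$ both $d$ and $D$ vanish, and the case $\ell=0$ is
(i). We proceed by induction on $\ell$. It is convenient to allow $m(b_i)=0$ for some
$i\in P$, and to define $G_b$ and $D(b)$ by (\ref{eq:G}) with the product still taken over
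$P$. At such a point $D(b)=0$, and $d(b)=0$ by Proposition \ref{prop:rank}(iii).

Let $b$ and $b'=bq^{\e_i-\e_j}$ be adjacent in $O_\ell$, and put $\nu=bq^{-\e_j}$. Then
$P(\nu)=P$. For each $l\in\Omega$ we have
\[
G_{\nu q^{\e_l}}+t\,G_{\nu q^{-\e_l}}=(1+t)\,G_\nu,
\]
as one checks separately for $l\in P$ and $l\notin P$. Taking the coefficient of $t^\ell$,
we see that $D(\nu q^{\e_l})+D(\nu q^{-\e_l})$ does not depend on $l$. By (\ref{eq:adj}),
Lemma \ref{lem:wave} applies to $\nu,i,j$. By induction $d=D$ at $\nu q^{-\e_i}$ and
$\nu q^{-\e_j}$. Therefore $d-D$ has the same value at $b$ and $b'$. So $d-D$ is constant
on $O_\ell$.

It remains to find one point of $O_\ell$ at which $d=D$. Consider the cone of real vectors
$\delta$ such that $|\delta|=0$, $\delta_i>0$ for $i\in P$, and $\delta_i<0$ for each
$i\notin P$ with $c_i$ integral. It is open in the hyperplane $|\delta|=0$. It is nonempty
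if $P\neq\emptyset$, because $P\neq\Omega$. It is also nonempty if $P=\emptyset$, because
then $c_1\cdots c_n=q^{n-2}$ forces some $c_i$ to be nonintegral. Fix $\beta$ with
$|\beta|=2\ell$. For integer vectors $\delta$ far inside the cone, the point $c'=cq^\delta$
lies in $O_0$, the point $b=c'q^\beta$ lies in $O_\ell$, and $m(b_i)>\ell$ for $i\in P$.
Hence $D(b)=\binom{\ell+n-3}{n-3}$. These points $c'$ are dense in $\X$, and
$M\cong M[\chi_{c'}]$ by (i). By Proposition \ref{prop:rank}(i), $d(b)=D(b)$ for one of them.

(iii) Raise $c_i$ to $\pm1$, and compensate by lowering another coordinate outside $P$. This
gives $b\in O_0$ with $b_i=\pm1$. Inverting $b_i$ does not change $b$, so the assertion
follows from (i) and Lemma \ref{lem:corr}.

(iv) Let $b$ denote a weight of $M$. Then $P\subseteq P(b)$ by Proposition
\ref{prop:rank}(iii). By (iii) we may invert the coordinates in $P(b)\setminus P$ without
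changing the $\S$-module $M_b$. The new point lies in some $O_\ell$, and it is admissible by
(ii).
\end{pf}

\begin{note}\rm\label{note:r1}
Let $c\in\X$. Then $r(c)\geq1$, since $c_1\cdots c_n=q^{n-2}$. Suppose $r(c)=1$, and let
$l\notin P(c)$. Up to a sign change, $c$ is a standard point. So $M[\chi_c]$ is $H$ twisted
by this sign change and the flip at $l$. Every weight $b$ of it has $P(b)=P(c)$, and no
weight has a coordinate $\pm1$. By Lemma \ref{lem:D}(iii), parts (ii) and (iv) of
Proposition \ref{prop:V} hold in this case too.
\end{note}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We first define the modules named in the theorem.

\begin{definition}\rm\label{def:VW}
Let $b$ be admissible of level $\ell$. Choose $l\notin P(b)$ and put $c=bq^{-2\ell\e_l}$.
Then $c\in\X$ and $P(c)=P(b)$. Define
\[
V(b)=M[\chi_c]_b.
\]
Next let $\pi$ and $P$ be as in Theorem \ref{thm:main}(i). Choose a lift $b$ with
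$P\subseteq P(b)$, and a sign change $\eta$ such that $\eta_ib_i=q^{m(b_i)}$ for $i\in P$.
Choose $c\in\X_P$ with $\eta b\in cq^Q$. Define $W(P)$ to be the $\S$-module
$M[\psi_c]_{\eta b}$, twisted by $\eta$.
\end{definition}

\noindent
By Proposition \ref{prop:V}(i), $V(b)$ does not depend on $l$. By Proposition \ref{prop:W},
$W(P)$ does not depend on $c$. It does not depend on $b$ or $\eta$ either, since flips and
sign changes supported outside $P$ permute the seeds $\psi_c$. By Propositions \ref{prop:W},
\ref{prop:V} and Note \ref{note:r1}, these modules have the dimensions stated in the theorem.
By Lemma \ref{lem:corr} they are irreducible and have the required boundary values.

\medskip\noindent
{\it Proof of Theorem \ref{thm:main}.}
Let $N$ denote a finite-dimensional irreducible $\S$-module with boundary value $\pi$. By
Lemma \ref{lem:corr} and Proposition \ref{prop:top}, $\pi$ has a lift $b$ such that $M(N,b)$
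satisfies (i) or (ii) of Proposition \ref{prop:top}. Resonance is unaffected by flips, sign
changes, and multiplication by $q^Q$. In case (i) of that proposition $\pi$ is resonant, and
$N\cong V(b')$ for an admissible lift $b'$, by Proposition \ref{prop:V}(iv) and Note
\ref{note:r1}. In case (ii), Proposition \ref{prop:W} shows that $\pi$ is not resonant and
$N\cong W(P)$. So the list is complete, and it remains to determine the isomorphisms.

For an irreducible weight module $M$, let $P^*(M)$ denote the set of $i$ such that the $i$th
coordinate of every weight is integral and different from $\pm1$. This set is unchanged by
flips. So $P^*(M(N,b))$ depends only on $N$, and we denote it by $P^*(N)$. By Proposition
\ref{prop:W} we have $P^*(W(P))=P$. This proves part (i) of the theorem.

By Proposition \ref{prop:rank}(iii), Proposition \ref{prop:V}(iii) and Note \ref{note:r1},
\[
P^*(V(b))=P(b)\quad\mbox{if $r(b)\geq2$},\qquad\qquad
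P^*(V(b))=\Omega\quad\mbox{if $r(b)=1$}.
\]
Suppose $V(b)\cong V(b')$ with $b\neq b'$, and suppose that (a) fails. Then $P(b)=P(b')$; call
this set $P$. Also $r(b)\geq2$. Put $J=\{i\mid b_i\neq b'_i\}$. If $i\in J$ then $b_i$ is not
integral, since otherwise exactly one of $b_i,b'_i$ would be dominant. In particular
$J\cap P=\emptyset$. Let $M=M(V(b),b)$. Its twist by the flips in $J$ is $M(V(b'),b')$, whose
weights have nonnegative level. Therefore
\begin{equation}\label{eq:bdd}
\sum_{i\notin J}\beta_i-\sum_{i\in J}\beta_i
\end{equation}
is bounded below as $bq^\beta$ ranges over the weights of $M$. Fix $j\in J$. If some
$l\notin J\cup P$ exists, then by Proposition \ref{prop:V}(ii) we may take $\beta=m(\e_j-\e_l)$
for any $m\geq0$. If $r(b)\geq3$, then by Proposition \ref{prop:V}(ii) and Lemma \ref{lem:D}(i)
we may take $\beta=2m\e_j$ for any $m\geq0$. In both cases (\ref{eq:bdd}) equals $-2m$, a
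contradiction. So $J=\Omega\setminus P$ and $r(b)=2$, which is (b).

Conversely suppose (a) holds. By Note \ref{note:r1}, both $V(b)$ and $V(b')$ are a space $H_k$
twisted by a sign change $\eta$, and $k,\eta$ are determined by $\pi$. So $V(b)\cong V(b')$.

Finally suppose (b) holds, with $\Omega\setminus P(b)=\{j,l\}$. By Proposition \ref{prop:V}(i)
we have $M(V(b),b)\cong M[\chi_c]$ for a point $c\in\X$ such that $c_i=\pm q$ for all $i\in P(b)$.
Then $c_jc_l=\pm1$. Inverting $c_j$ and $c_l$ therefore gives a point $c'\in\X$. Each simple
closed curve bounds a disc that contains at most one of $x_j,x_l$. For the corresponding set $S$
we have $c'_S=c_S^{\pm1}$, so $\chi_c=\chi_{c'}$ on $\S$. By Lemma \ref{lem:corr}, the flips at
$j$ and $l$ take $M[\chi_c]$ to $M[\chi_{c'}]$. Hence $V(b)\cong M[\chi_{c'}]_{b'}\cong V(b')$.
\hfill$\Box$

\section{Remarks}\label{sec:rem}

The split forms give matrices for the modules in Theorem \ref{thm:main}. Let $\omega$ denote a
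seed with parameter $c$, and suppose that its split form of degree $\beta$ has rank $d$. Choose
$X_1,\ldots,X_d\in\T_{-\beta}$ and $Y_1,\ldots,Y_d\in\T_\beta$ such that the matrix
$(\omega(X_uY_v))$ is invertible. Then $s\in\S$ acts on $M[\omega]_{cq^\beta}$ by the matrix
\begin{equation}\label{eq:mat}
\bigl(\omega(X_uY_v)\bigr)^{-1}\bigl(\omega(X_u\,s\,Y_v)\bigr).
\end{equation}
Each entry of the two factors is computed by applying (T3) and the Kauffman relations. We use
this to show that all the modules come from tensor products.

\begin{proposition}
Every finite-dimensional irreducible $\S$-module belongs to an algebraic family of irreducible
$\S$-modules, parametrized by an irreducible variety, such that a Zariski dense set of members
are spaces $H_k$ twisted by a sign change.
\end{proposition}
\begin{pf}
For $V(b)$ with $r(b)=1$ a single point suffices, by Note \ref{note:r1}. In the other cases write
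the module as in Definition \ref{def:VW}, with seed parameter $c$ and weight $cq^\beta$. For $W(P)$
let $\mathcal Y=\X_P$. For $V(b)$, apply a sign change so that $c_i=q^{m(c_i)}$ for $i\in P(b)$,
and let $\mathcal Y$ consist of the points of $\X$ that agree with $c$ on $P(b)$. In both cases
$\mathcal Y$ is irreducible, and the standard points are dense in it. At those standard points that
satisfy suitable lower bounds, the Clebsch--Gordan rule shows that the split form of degree $\beta$
has rank equal to the dimension of the given module. So this is the maximal rank on $\mathcal Y$.
Formula (\ref{eq:mat}) therefore defines the required family over an open neighborhood of $c$ in
$\mathcal Y$.
\end{pf}

\noindent
The proof of Theorem \ref{thm:main} uses both that $\Sigma$ has genus zero and that $A$ is not a
root of unity. We make no claim about the other cases.

\end{document}
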